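# A short elementary proof of the asymptotic formula for square-free palindromes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and Kerr proved that every base has infinitely many square-free palindromes, and gave an asymptotic formula for their number. The known proofs use van der Corput-type estimates together with the large sieve for square moduli. We replace both by a pigeonhole argument applied to differences of palindromes. The resulting proof is self-contained.

## 1. Introduction

Fix a base $b\ge2$ and put $M=b^3-b$. A *palindrome* is a positive integer whose base-$b$ digits read the same in both directions. Let $\mathcal P^*(x)$ be the set of palindromes $n\le x$ with $(n,M)=1$, and let $Q^*(x)$ be the number of its square-free elements. All implied constants depend only on $b$.

**Theorem 1.** *There is $c=c(b)>0$ such that, for $x\ge2$,*
$$
Q^*(x)=\frac{\#\mathcal P^*(x)}{\zeta(2)}\prod_{p\mid M}\Bigl(1-\frac1{p^2}\Bigr)^{-1}\Bigl(1+O\bigl(e^{-c\sqrt{\log x}}\bigr)\Bigr).
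$$
*Moreover $\#\mathcal P^*(x)\asymp\sqrt x$. In particular, there are infinitely many square-free palindromes in base $b$.*

### Previous work

Banks and Shparlinski [3] asked whether there are infinitely many square-free palindromes. We know of two proofs.

Johnston and Kerr [7, Theorems 1.1 and 1.2] proved the formula with relative error $O_A((\log x)^{-A})$ for every $A>0$. They treat square divisors $d^2$ with $d\le x^{1/4-\varepsilon}$ by an equidistribution theorem of Tuxanidy and Panario [9, Proposition 10.1], which rests on the Baier–Zhao large sieve for square moduli [1]. They split the larger $d$ into three ranges. Two of these need Poisson summation, oscillatory integrals and quadratic Kloosterman sums, and the range near $x^{1/4}$ also needs Weyl differencing.

Tuxanidy [8, Theorem 1.2] obtained the error term stated above, as part of a more general theorem on arithmetic progressions. He also uses the Baier–Zhao inequality and van der Corput-type estimates.

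### What is new

Our contribution is a much simpler proof of Theorem 1. It rests on the following bound, which we prove by counting alone, with one argument for all sizes of $d$.

**Theorem 2.** *For all $x\ge1$ and $D\ge1$,*
$$
\sum_{d\ge D}\#\{n\in\mathcal P^*(x): d^2\mid n\}\ll \sqrt x\,D^{-1/23}.
$$

This contains [7, Theorem 2.5], which gives a power saving for $D\ge x^{2/9+\varepsilon}$. Tuxanidy [8, Theorem 1.1] has the bound $O_\varepsilon(x^{1/2+\varepsilon}D^{-3/16})$, which is stronger when $D$ is a power of $x$. However, Theorem 2 loses no factor $x^\varepsilon$. We therefore need equidistribution only to very small moduli, where no large sieve is required.

The idea is as follows. By the pigeonhole principle, $d^2$ divides $O(\sqrt x/d)$ of our palindromes, and this bound only just fails to be summable over $d$. The same principle gives a summable bound unless a small multiple of $d^2$ is a difference of two palindromic strings, each slightly longer than $d^2$. Such a difference has symmetric "digits" in $(-b,b)$. Prescribing $k$ of them costs a factor $(2b-1)^k$. But it fixes both ends of the number, and so cuts down the possible $d$ by a factor $b^{2k}$. Since $2b-1<b^2$, the exceptional $d$ are rare.

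Several ingredients are known, and we reprove them all. Lemma 1(b) is due to Banks and Shparlinski [3]. Locating a square from its leading and trailing digits is the device of Cilleruelo, Luca and Shparlinski [4]. It is applied to the palindromes themselves in [4] and [7]; the new step is to apply it to differences of their short central parts. Differences of digit strings also appear in the work of Filaseta and Konyagin [6] on square-free numbers with digits $0$ and $1$. Lemma 3 is a standard estimate of the kind proved by Banks, Hart and Sakata [2] and Col [5]; see also [9].

### Notation

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the nearest integer. For $r\ge0$ let
$$
P_r=\Bigl\{\sum_{i=0}^{2r}a_ib^i:\ a_i\in\{0,\dots,b-1\},\ a_i=a_{2r-i}\Bigr\}.
$$
Leading zeros are allowed, so $0\in P_r\subset[0,b^{2r+1})$ and $\#P_r=b^{r+1}$. A palindrome with an even number of digits is divisible by $b+1$. Hence
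$$
\mathcal P^*(x)\subset\bigcup_{R\ge 0,\ b^R\le\sqrt x}P_R\setminus\{0\}. \tag{1}
$$

If $R=r+j$ with $j\ge0$, then fixing the outer digits $a_0,\dots,a_{j-1}$ partitions $P_R$ into $b^j$ sets of the form $n_0+b^jP_r$. We call these sets *blocks*.

## 2. Proof of Theorem 2

Say that $q$ *separates* $P_r$ if the elements of $P_r$ are pairwise incongruent modulo $q$. Let $T_R(q)$ be the number of nonzero multiples of $q$ in $P_R$.

**Lemma 1.** *Let $(q,b)=1$ and $r,R\ge0$.*

*(a) If $q$ separates $P_r$, then $T_R(q)\le b^{R-r}$.*

*(b) In all cases, $T_R(q)\ll b^R/\sqrt q$.*

*Proof.* (a) If $r\le R$, each of the $b^{R-r}$ blocks contains at most one multiple of $q$, because $(q,b)=1$. If $r>R$, then $b^{r-R}P_R\subset P_r$. The only multiple of $q$ in $P_r$ is $0$, so $T_R(q)=0$.

(b) This is trivial if $q<b$. Otherwise choose $r$ with $b^{2r+1}\le q<b^{2r+3}$. Then $P_r\subset[0,q)$, so $q$ separates $P_r$ and (a) applies. ∎

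The next lemma is the key step.

**Lemma 2.** *Let $r\ge0$, $H=b^{2r+1}$ and $D\ge1$. The number of integers $d\ge D$ coprime to $b$ for which $d^2$ does not separate $P_r$ is*
$$
\ll \frac H{D^2}\Bigl(\frac HD\Bigr)^{4/5}.
$$

*Proof.* For each such $d$, choose two distinct elements of $P_r$ that are congruent modulo $d^2$. Subtracting the smaller from the larger, digit by digit and without borrowing, gives integers $s$ and $\delta_i$ with
$$
sd^2=\sum_{i=0}^{2r}\delta_ib^i,\qquad \delta_i=\delta_{2r-i},\qquad|\delta_i|\le b-1,\qquad 1\le s<\frac H{D^2}. \tag{2}
$$
In particular we may assume that $H>D^2$. Let $k$ be the least integer with $b^{2k}\ge H/D$, so that $1\le k\le r+1$. Give $d$ the *label* $(s,\delta_0,\dots,\delta_{k-1})$.

We have $2b-1\le b^{8/5}$. Indeed, the convex function $t^{8/5}-2t+1$ vanishes at $t=1$ and is positive at $t=2$, since $3^5<2^8$. So the number of labels is at most
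$$
\frac H{D^2}(2b-1)^k\le\frac H{D^2}\bigl(b^{2k}\bigr)^{4/5}\ll\frac H{D^2}\Bigl(\frac HD\Bigr)^{4/5}.
$$

It remains to show that each label belongs to $O(1)$ integers $d$. Suppose that $d$ and $d'$ have the same label, and subtract their expansions (2). The terms with $i<k$ cancel, and by symmetry so do those with $i>2r-k$. The remaining coefficients are at most $2(b-1)$ in absolute value. Therefore
$$
b^k\mid s(d^2-d'^2)\qquad\text{and}\qquad s\,|d^2-d'^2|<\frac{2H}{b^k}\le 2Db^k.
$$
Put $m=b^k/\gcd(s,b^k)$. Since $d+d'\ge2D$, we obtain
$$
d^2\equiv d'^2\pmod m\qquad\text{and}\qquad|d-d'|<\frac{b^k}{s}\le m.
$$
Thus the integers with a given label are pairwise incongruent square roots of a single unit modulo $m$. A unit has at most four square roots modulo a prime power, and every prime factor of $m$ divides $b$. By the Chinese remainder theorem, there are $O(1)$ such roots. ∎

*Proof of Theorem 2.* It suffices to show that, for all $R\ge0$ and $D\ge1$,
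$$
\sum_{\substack{D\le d<2D\\(d,b)=1}}T_R(d^2)\ll b^RD^{-1/23}. \tag{3}
$$
Indeed, only $d$ coprime to $b$ contribute in Theorem 2, and we may sum (3) over $D,2D,4D,\dots$ and over the values of $R$ in (1). Both sums are geometric.

Choose $r\ge0$ with $b^r\asymp D^{24/23}$, so that $H=b^{2r+1}\asymp D^{48/23}$. By Lemma 1(a), the $d$ for which $d^2$ separates $P_r$ contribute
$$
\ll D\,b^{R-r}\ll b^RD^{-1/23}.
$$
By Lemma 2, the number of other $d$ is
$$
\ll D^{2/23}\bigl(D^{25/23}\bigr)^{4/5}=D^{22/23},
$$
and by Lemma 1(b) each of them contributes $\ll b^R/D$. This proves (3). ∎

## 3. Small moduli

Fix $x\ge2$ and write $V(q)=\#\{n\in\mathcal P^*(x):q\mid n\}$. Thus $V(1)=\#\mathcal P^*(x)$.

**Lemma 3.** *There is $\gamma=\gamma(b)>0$ such that, for all $q\ge2$ coprime to $M$,*
$$
V(q)=\frac{V(1)}q+O\Bigl(\sqrt x\,\exp\Bigl(-\gamma\frac{\log x}{\log q}\Bigr)\Bigr).
$$

*Proof.* Let $\mathcal A$ be the set of palindromes $n\le x$ with an odd number of digits, so that $\#\mathcal A\ll\sqrt x$. The indicator function of $(n,M)=1$ is a fixed linear combination of the functions $e(gn/M)$ with $0\le g<M$. Also
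$$
\mathbf 1_{q\mid n}-\frac1q=\frac1q\sum_{h=1}^{q-1}e(hn/q).
$$
So it suffices to prove that, for $\alpha=h/q+g/M$ with $1\le h<q$,
$$
\sum_{n\in\mathcal A}e(\alpha n)\ll\sqrt x\,\exp\Bigl(-\gamma\frac{\log x}{\log q}\Bigr). \tag{4}
$$

Let $r=\lfloor\frac14\log_bx\rfloor$. Partition the palindromes of odd length greater than $2r+1$ into blocks $n_0+b^jP_r$ with $j\ge1$. A block consists of the palindromes with a given length and given $j$ leading digits. So different blocks lie in disjoint intervals, and at most one block is cut by the condition $n\le x$. Hence $\mathcal A$ is a disjoint union of complete blocks and $O(b^r)=O(x^{1/4})$ further numbers. These further numbers are admissible in (4) if $\gamma\le\frac14\log2$.

Within a block the free digits vary independently. The mean of $e(\alpha n)$ over the block therefore has absolute value at most
$$
\prod_{i=0}^{r-1}F(\theta_i),\qquad\text{where}\quad F(t)=\Bigl|\frac1b\sum_{a=0}^{b-1}e(at)\Bigr|\le 1,\quad\theta_i=\alpha b^j(b^i+b^{2r-i}).
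$$
Put $\beta=\alpha b^j(b^2-1)=\alpha Mb^{j-1}$. Then
$$
b\theta_{i+1}-\theta_i=\beta b^i. \tag{5}
$$
We have $\beta\equiv hMb^{j-1}/q\pmod1$ and $(q,M)=1$, so $\|\beta b^i\|\ge1/q$ for every $i\ge0$.

Let $\ell=\lceil\log_bq\rceil$. Any $\ell$ consecutive values of $i\ge0$ include one with $\|\beta b^i\|>1/(2b)$. Otherwise, since $\|bt\|=b\|t\|$ whenever $\|t\|\le1/(2b)$, the next value of $\|\beta b^i\|$ would be at least $b^\ell/q\ge1$, which is impossible. For such an $i$, (5) shows that $\|\theta_i\|$ or $\|\theta_{i+1}\|$ is at least $\eta=1/(2b(b+1))$.

So among any $\ell+1$ consecutive factors of the product, one is at most $\rho=\max_{\|t\|\ge\eta}F(t)<1$. Since $\ell+1\ll\log q$, the product is at most
$$
\rho^{\lfloor r/(\ell+1)\rfloor}\ll\exp\Bigl(-\gamma\frac{\log x}{\log q}\Bigr)
$$
for a small enough $\gamma=\gamma(b)>0$. Summing over the complete blocks gives (4). ∎

## 4. Proof of Theorem 1

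We first check that $V(1)\asymp\sqrt x$. The upper bound follows from (1). For the lower bound we may assume that $x$ is large, since $1\in\mathcal P^*(x)$. Take the largest $R$ with $b^{2R+1}\le x$. At least $\lfloor b^R/M\rfloor\gg\sqrt x$ integers $u=\sum_{i<R}a_ib^i$ in $[0,b^R)$ satisfy $u\equiv1\pmod b$ and $u\equiv0\pmod{b^2-1}$. Each gives a different palindrome
$$
n=b^R+\sum_{i<R}a_i(b^i+b^{2R-i})\le x.
$$
Here $n\equiv1\pmod b$ and $n\equiv b^R+2u\equiv b^R\pmod{b^2-1}$, so $n\in\mathcal P^*(x)$.

Now the identity $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$ gives
$$
Q^*(x)=\sum_{(d,M)=1}\mu(d)V(d^2).
$$
Put $D=\exp\bigl(\frac12\sqrt{\gamma\log x}\bigr)$, so that $\gamma\log x/\log(D^2)=2\log D$. For $d<D$ coprime to $M$, Lemma 3 gives
$$
V(d^2)=\frac{V(1)}{d^2}+O\Bigl(\frac{\sqrt x}{D^2}\Bigr),
$$
the case $d=1$ being trivial. Applying Theorem 2 to the terms with $d\ge D$, we get
$$
Q^*(x)=V(1)\sum_{\substack{d<D\\(d,M)=1}}\frac{\mu(d)}{d^2}+O\bigl(\sqrt x\,D^{-1/23}\bigr).
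$$
Extending the sum to all $d$ coprime to $M$ changes the main term by $O(\sqrt x/D)$, and
$$
\sum_{(d,M)=1}\frac{\mu(d)}{d^2}=\frac1{\zeta(2)}\prod_{p\mid M}\Bigl(1-\frac1{p^2}\Bigr)^{-1}.
$$
Since $V(1)\asymp\sqrt x$, Theorem 1 follows with $c=\sqrt\gamma/46$. ∎
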